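# On the Monodromy Group of the Hypergeometric System of a Root System

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every reduced root system and all values of the parameters, we determine when the Heckman–Opdam hypergeometric system has finite monodromy. In ranks 2 and higher, the cases with non-integral multiplicities are indexed by the Platonic solids. Their monodromy groups include the Hall–Janko group and the automorphism group of the Leech lattice. For irreducible systems with non-integral multiplicities and infinite monodromy, we show that the semisimple part of the differential Galois group is an explicit product of classical groups. We also prove Grothendieck's $p$-curvature conjecture for all trigonometric KZ connections.

## 1. Introduction

### 1.1

The hypergeometric system of a root system $R\subset\mathfrak h^*$ is a regular holonomic system of rank $|W|$ on the regular part of a complex torus $H$. It depends on a spectral parameter $\lambda\in\mathfrak h^*$ and a $W$-invariant multiplicity $k:R\to\mathbb C$. Heckman and Opdam introduced it as a deformation of the equations satisfied by spherical functions [HO].

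It is equivalent to Cherednik's trigonometric KZ connection with values in the covariant representation. We denote the corresponding local system on $H_{\rm reg}/W$ by $\mathcal K(\lambda,k)$. In type $\mathsf A$, its pull-back is the local system underlying the mirabolic Harish-Chandra $\mathcal D$-module [FG].

### 1.2

The monodromy of $\mathcal K(\lambda,k)$ is a module over an affine Hecke algebra. Finkelberg and Ginzburg proposed a description of this module. Toledano Laredo and Walters computed it completely in rank 1, and showed that the proposal can fail where the module is reducible [TW].

Knowing the module does not tell us which group the monodromy operators generate. That group controls the algebraic nature of the solutions.

**Problem.** *For which $(\lambda,k)$ is the monodromy group finite, so that all solutions are algebraic? When it is infinite, what is its Zariski closure, the differential Galois group?*

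### 1.3 Previous results

Schwarz answered the first question for Gauss's equation [Sch]. Beukers and Heckman answered both for the irreducible equations ${}_nF_{n-1}$ [BH], and Beukers treated finiteness for $A$-hypergeometric systems [Be]. The classification in [BH] depends on one local monodromy being a reflection. For a root system, the local monodromy along a wall has two eigenvalues of multiplicity $|W|/2$.

The invariant Hermitian form of the hypergeometric system, and the method of reduction to rank 1, go back to [HO]. Subsystems generated by reflections are studied in [CHL]. For the ordinary braid group, Zariski closures in Hecke algebra representations were found by Freedman, Larsen and Wang in the unitary case [FLW], and by Marin for generic parameters [Mar]. We know of no earlier answer to either question for the full system of a general root system.

### 1.4 Rank 1

For $x,\kappa\in\mathbb Q$, let $m$ and $d$ be the orders of $x$ and $\kappa-\frac12$ in $\mathbb Q/\mathbb Z$. Call $(d,m)$ *Platonic* if it is one of
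$$(3,3),\quad(4,3),\quad(5,3),\quad(3,4),\quad(3,5).$$
Call $(x,\kappa)\in\mathbb Q^2$ a *Schwarz pair* if one of the following holds.

1. $d=2$, and either $m\ge2$ or $|x|\ge\max(\kappa,1-\kappa)$.
2. $m=2$, and either $d\ge2$ or $|x|<\max(\kappa,1-\kappa)$.
3. $(d,m)$ is Platonic.
4. $d=m=5$ and $x\not\equiv\pm(\kappa-\frac12)\bmod\mathbb Z$.

In rank 1, the monodromy is finite exactly when $(\lambda(\alpha^\vee),k_\alpha)$ is a Schwarz pair. This follows from [Sch] and [TW] (see 4.1).

### 1.5 Rank $n\ge2$

From now on, $R$ is reduced and irreducible. It has rank $n\ge2$ unless we say otherwise.

**Theorem.**

1. *For arbitrary $(\lambda,k)$, the monodromy of $\mathcal K(\lambda,k)$ is finite if and only if $(\lambda(\alpha^\vee),k_\alpha)$ is a Schwarz pair for every root $\alpha$.*
2. *If no $k_\alpha$ is an integer, this happens exactly in the cases below. Here $\lambda$ is taken up to $W$ and the weight lattice, and each $k_\alpha$ up to sign and integers.*

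| $(d,m)$ | $R$ | $\lambda$ | $k_\alpha$ |
|---|---|---|---|
| $(3,3)$ | $\mathsf A_2$ | $\rho/3$ | $1/6$ |
| $(4,3)$ | $\mathsf A_2$ | $\rho/3$ | $1/4$ |
| $(5,3)$ | $\mathsf A_2$ | $\rho/3$ | $1/10,\ 3/10$ |
| $(3,4)$ | $\mathsf A_2,\mathsf A_3,\mathsf B_2$ | $\rho/4$ | $1/6$ |
| $(3,5)$ | $\mathsf A_2,\mathsf A_3,\mathsf A_4,\mathsf B_2$ | $\rho/5$, and also $2\rho/5$ for $\mathsf A_2$ | $1/6$ |

Part (1) includes all resonant and reducible cases.

### 1.6 Sporadic groups

The last row of the table generalises the icosahedral equation. In that row, multiply the standard generators of $\pi_1(H_{\rm reg}/W)$ by roots of unity so that their eigenvalues become $e^{\pm2\pi \mathrm i/3}$. Let $\Gamma$ be the group they generate. Recall that $Co_0=2.Co_1$ is the automorphism group of the Leech lattice.

**Theorem.** *Let $(d,m)=(3,5)$.*

1. *In type $\mathsf A_2$, the projective image of $\Gamma$ is the Hall–Janko group $J_2$.*
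2. *In type $\mathsf B_2$, $\Gamma$ is the rotation group $2.O_8^+(2)$ of the $\mathsf E_8$ lattice.*
3. *In type $\mathsf A_3$, the solution space is the complexified Leech lattice, and $\Gamma=Co_0$.*
4. *In type $\mathsf A_4$, $\Gamma\cong Co_0^5$.*

In particular, $Co_1$ is the projective monodromy group of a mirabolic local system for $SL_4$.

No sporadic group appears in the list of [BH]. The groups $J_2$ and $Co_1$ are known to have projective representations generated by elements with two eigenvalues [Wa]. The group $Co_0$ is also known as the monodromy of a wildly ramified hypergeometric sheaf in positive characteristic [KRT].

### 1.7 The differential Galois group

Call $\lambda$ *affine $k$-regular* if $\lambda(\alpha^\vee)\pm k_\alpha\notin\mathbb Z$ for all $\alpha$. This is Kato's condition for the monodromy to be irreducible over the extended affine Hecke algebra [Kt].

Let $Q\subset P$ be the root and weight lattices. Let $r$ be the order of the image of $P\cap(W\lambda-\lambda)$ in $P/Q$, and set
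$$N=|W|/r,\qquad S=\big\{(-1)^{|R_+|+2\eta(\rho^\vee)}:\eta\in P\cap(\lambda+W\lambda)\big\}.$$
Denote by $G'$ the derived group of the identity component of the differential Galois group.

**Theorem.** *Assume that $\lambda$ is affine $k$-regular, that no $k_\alpha$ is an integer, and that $(\lambda,k)$ is not in the table of 1.5. Then*
$$G'\cong\begin{cases}SL_N^{\,r}&\text{if }S=\emptyset,\\ SO_N^{\,r}&\text{if }S=\{1\},\\ Sp_N^{\,r}&\text{if }S=\{-1\},\\ SL_N^{\,r/2}&\text{if }S=\{1,-1\}.\end{cases}$$

Integral multiplicities reduce to a root subsystem (4.5). At reducible parameters we decide finiteness, but we do not compute the infinite groups.

### 1.8 Reduction to rank 1

Our main tool is a local criterion for finiteness (Theorem 3.1). It says that an affine Hecke algebra module has finite monodromy once its restrictions to the rank 1 Levi subalgebras do. It assumes neither irreducibility nor semisimplicity, and it has the following consequence.

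**Theorem.** *Consider a trigonometric KZ connection with values in any finite-dimensional module over the degenerate affine Hecke algebra. If its $p$-curvature vanishes for almost all $p$, its monodromy is finite.*

This is Grothendieck's conjecture for these connections. The conjecture is known for Gauss–Manin connections [K2], and for cohomologically rigid connections on projective varieties [EG]. We need neither rigidity nor an integral representation in higher rank.

### 1.9 Outline of the paper

Section 2 recalls the KZ connection and its monodromy. Section 3 proves the finiteness criterion and Theorem 1.8. Theorems 1.5, 1.7 and 1.6 are proved in Sections 4, 5 and 6 respectively.

## 2. The trigonometric KZ connection

This section fixes notation and collects the results we quote.

### 2.1 Root systems

Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $\lambda_i^\vee$ the fundamental coweights. Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices. Write $\rho$ and $\rho^\vee$ for the half-sums of the positive roots and coroots, and $\rho_k=\frac12\sum_{\alpha>0}k_\alpha\alpha$. We use the tori
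$$H=\operatorname{Hom}(P,\mathbb C^\times),\qquad H_{\rm ad}=\operatorname{Hom}(Q,\mathbb C^\times),\qquad H^\vee=\operatorname{Hom}(P^\vee,\mathbb C^\times).$$
Set $\Lambda=e^{2\pi\mathrm i\lambda}\in H^\vee$, and let $\Theta$ be its image in $H^\vee/W$.

### 2.2 The connection

A module over the degenerate affine Hecke algebra, which is generated by $W$ and $S\mathfrak h$, defines a flat $W$-equivariant connection on the regular part of $H_{\rm ad}$:
$$\nabla_\xi=\partial_\xi-\sum_{\alpha>0}k_\alpha\alpha(\xi)\frac{1-s_\alpha}{1-e^{-\alpha}}+\rho_k(\xi)+\xi,\qquad\xi\in\mathfrak h.\tag{2.1}$$

The covariant module is induced from the trivial character of $W$ and the character $\lambda$ of $S\mathfrak h^W$. It gives $\mathcal K(\lambda,k)$. For all parameters, this local system is isomorphic to the hypergeometric system $C(-\lambda,1-k)$ [Ch], [TW, Prop. 4.13]. The conditions in our theorems are invariant under $(\lambda,k)\mapsto(-\lambda,1-k)$, so we may use either system.

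### 2.3 Braid groups

The monodromy of (2.1) is a representation of the extended affine braid group $\mathrm{Br}^e$. This group is generated by $T_1,\dots,T_n$ and a lattice $\{Y^\nu\}_{\nu\in P^\vee}$. The $T_i$ satisfy the braid relations, and
$$T_iY^\nu=Y^\nu T_i\ \text{ if }\alpha_i(\nu)=0,\qquad T_i^{-1}Y^\nu T_i^{-1}=Y^{s_i\nu}\ \text{ if }\alpha_i(\nu)=1.$$
Let $\mathrm{Br}_i$ be the subgroup generated by $T_i$ and the lattice.

The group $\mathrm{Br}^a=\pi_1(H_{\rm reg}/W)$ is the normal subgroup generated by the $T_i$ and the $Y^\nu$ with $\nu\in Q^\vee$. It is the Artin group of the affine Dynkin diagram, with generators $T_0,\dots,T_n$. The generator $T_0$ is conjugate in $\mathrm{Br}^e$ to one of the others. See [Mac, Ch. 3] and [HS, Part I, §4.3].

A $W$-invariant function $a:R\to\mathbb C$ defines a character of $\mathrm{Br}^e$ by
$$T_i\mapsto e^{a_{\alpha_i}},\qquad Y^\nu\mapsto\exp\sum_{\alpha>0}a_\alpha\alpha(\nu).\tag{2.2}$$

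### 2.4 The affine Hecke algebra

The algebra $\mathsf H_t$ is the quotient of $\mathbb C\mathrm{Br}^e$ by $(T_i-t_i)(T_i+t_i^{-1})=0$. It has the basis $T_wY^\nu$, with structure constants in $\mathbb Z[t_i^{\pm1}]$. For $f\in\mathbb C[H^\vee]$,
$$T_if-(s_if)T_i=(t_i-t_i^{-1})\frac{f-s_if}{1-Y^{-\alpha_i^\vee}}.\tag{2.3}$$
Set
$$c_\alpha=\frac{t_\alpha^{-1}Y^{\alpha^\vee}-t_\alpha}{Y^{\alpha^\vee}-1},$$
which is the constant $t_\alpha$ when $t_\alpha^2=1$. Note that $c_\alpha+c_{-\alpha}=t_\alpha+t_\alpha^{-1}$.

Let $V_\Theta$ be the quotient of $\mathbb C[H^\vee]$ by the ideal generated by the invariants vanishing at $\Theta$. It is an $\mathsf H_t$-module, with
$$T_i=t_i+c_{\alpha_i}(s_i-1).\tag{2.4}$$

Twist the monodromy of (2.1) by the character (2.2) with $a=-\pi\mathrm ik$. It then factors through $\mathsf H_t$, with $t_\alpha=e^{-\pi\mathrm ik_\alpha}$. If $\lambda$ is affine $k$-regular, the twisted monodromy of $\mathcal K(\lambda,k)$ is $V_\Theta$. In that case $V_\Theta$ is irreducible, and is isomorphic to the module induced from any character $w\Lambda$ of the lattice [Kt], [TW, §6 and Prop. 7.6].

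Other orientation conventions invert $\Lambda$ or $t$. This affects none of our statements.

### 2.5 The Weyl pairing

Let $\Delta=\sum_w\det(w)Y^{w\rho^\vee}$. The ring $\mathbb Z[P^\vee]$ is free of rank $|W|$ over its invariants, and
$$\langle f,f'\rangle=\Delta^{-1}\sum_{w\in W}\det(w)\,w(ff')\tag{2.5}$$
is a perfect pairing over them [St], [KL, §1]. The operator $f\mapsto\langle Y^{\rho^\vee},f\rangle$ is a product of the Demazure operators $1+(Y^{\alpha_i^\vee}-1)^{-1}(1-s_i)$ [Dem].

## 3. A criterion for finite monodromy

In this section, we show that finiteness can be tested in rank 1. The decomposition into weight spaces follows the theory of calibrated modules [Ra]. The passage from unitarity to finiteness is the one used in [BH].

### 3.1 Statement

**Theorem.** *Let $M$ be a finite-dimensional complex representation of $\mathrm{Br}^e$ in which each $T_i$ has at most two eigenvalues. If every $\mathrm{Br}_i$ has finite image, then so does $\mathrm{Br}^e$.*

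Each $T_i$ has finite order, so it satisfies a quadratic equation whose roots are roots of unity. After twisting by a character (2.2) of finite order, we may therefore assume that $M$ is an $\mathsf H_t$-module and that the $t_\alpha$ are roots of unity.

The lattice has finite image. Hence $M=\bigoplus M_\mu$, with weights $\mu\in H^\vee$ of finite order. The values $c_\alpha(\mu)$ are real whenever they are defined.

### 3.2 Intertwiners

Call a root $\alpha$ *open* at $\mu$ if $t_\alpha^2=1$ or $\mu(\alpha^\vee)\notin\{1,t_\alpha^{\pm2}\}$. Fix a simple root $\alpha=\alpha_i$ and a non-zero $v\in M_\mu$.

We first show that $c_{\pm\alpha}(\mu)$ is defined. Otherwise $\mu(\alpha^\vee)=1$ and $t_i^2\ne1$. For $\nu=\lambda_i^\vee$, (2.3) then gives
$$(Y^{s_i\nu}-\mu(\nu))T_iv=-\mu(\nu)(t_i-t_i^{-1})v\neq0.$$
Since $Y^{s_i\nu}v=\mu(\nu)v$, this contradicts the semisimplicity of $Y^{s_i\nu}$.

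We may therefore set
$$\phi_iv=(T_i-t_i+c_\alpha(\mu))v.$$
By (2.3) and the quadratic relation, $\phi_iv\in M_{s_i\mu}$ and $\phi_i^2v=c_\alpha(\mu)c_{-\alpha}(\mu)v$.

The quadratic relation also shows that $T_i$ is unitary for an inner product exactly when $T_i-t_i$ is self-adjoint. Choose a $\mathrm{Br}_i$-invariant inner product. The weight spaces are orthogonal and $\phi_i$ is self-adjoint, so
$$\|\phi_iv\|^2=c_\alpha(\mu)c_{-\alpha}(\mu)\|v\|^2.$$
There are thus two cases.

- If $\alpha$ is not open at $\mu$, then $\phi_i$ vanishes on $M_\mu$. So $T_i-t_i$ acts there by a real scalar.
- If $\alpha$ is open at $\mu$, then $c_\alpha(\mu)c_{-\alpha}(\mu)>0$.

In the second case, define an isomorphism $\sigma_i=c_{-\alpha}(\mu)^{-1}\phi_i:M_\mu\to M_{s_i\mu}$. Then $\sigma_i^2=1$ and
$$(T_i-t_i)v=c_{-\alpha}(\mu)\sigma_iv-c_\alpha(\mu)v.\tag{3.1}$$

The $\sigma_i$ are the normalised intertwiners. They satisfy the braid relations in a localisation of $\mathsf H_t$ [Lu, Prop. 5.2]. Clearing denominators shows that such a relation holds on $M_\mu$ whenever all roots of the corresponding rank 2 subsystem are open at $\mu$.

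### 3.3 The invariant Hermitian form

**Proposition.** *The representation $M$ is unitary.*

*Proof.* Call a word in the simple reflections *admissible* at $\mu$ if the corresponding composite of the $\sigma_i$ is defined on $M_\mu$. This means that its gallery of Weyl chambers crosses only walls of roots which are open at $\mu$.

A braid move does not change the set of walls crossed, and deleting a repeated letter does not enlarge it. Both operations therefore preserve admissibility and the composite. By Tits' solution of the word problem, any two words for the same $w\in W$ can be brought to a common word by these operations. So the composite depends only on $(\mu,w)$.

It follows that the $\sigma_i$ generate a finite groupoid. By averaging, there are inner products $(\ ,\ )_\mu$ on the $M_\mu$ for which every $\sigma_i$ is an isometry. Set
$$b(\mu)=\prod_{\alpha>0\text{ open at }\mu}|c_\alpha(\mu)|^{-1},$$
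and give $M$ the orthogonal sum of the forms $b(\mu)(\ ,\ )_\mu$.

Suppose that $\alpha=\alpha_i$ is open at $\mu$. The reflection $s_i$ permutes the other positive roots, and $c_{\alpha}(\mu)$ and $c_{-\alpha}(\mu)$ have the same sign. Hence
$$c_{-\alpha}(\mu)\,b(s_i\mu)=c_\alpha(\mu)\,b(\mu).$$
By (3.1), $T_i-t_i$ is self-adjoint on $M_\mu+M_{s_i\mu}$. On the remaining weight spaces it is a real scalar. Thus all the $T_i$ and $Y^\nu$ are unitary. ∎

### 3.4 Proof of Theorem 3.1

The hypotheses are preserved by every field automorphism $\gamma$ of $\mathbb C$. By Proposition 3.3,
$$|\gamma(\operatorname{tr}g)|\le\dim M\qquad\text{for all }g\in\mathrm{Br}^e.$$
In particular, all traces are algebraic.

The image of $\mathrm{Br}^e$ lies in the $\mathbb Z[t_i^{\pm1}]$-span of the finitely many operators $T_wY^\nu$. The traces therefore lie in a finitely generated subgroup of a number field. Since all their conjugates are bounded, they take finitely many values.

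By unitarity, the trace form is non-degenerate on the span of the image. An element of the image is thus determined by its traces against a basis chosen from the image. Hence the image is finite. ∎

### 3.5 Proof of Theorem 1.8

We use two known results about connections whose $p$-curvature vanishes for almost all $p$.

- Their local monodromies have finite order [K1, Thm 13.0].
- If the rank is at most 2 and the base is $\mathbb P^1\setminus\{0,1,\infty\}$, their monodromy is finite. The irreducible case is hypergeometric [K2, §6], and the reducible case has solvable monodromy [Bo, Thm 2.9].

Let $M$ be the monodromy of (2.1), and use the coordinates $Z_j=e^{\alpha_j}$. The local monodromy around $Z_j=0$ is $Y^{\pm\lambda_j^\vee}$, so the lattice has finite image. By (2.3), each weight vector generates a $\mathrm{Br}_i$-module of dimension at most 2.

Fix $i$, and pull back along a finite cover which extracts suitable roots of the $Z_j$, $j\ne i$. The connection then has regular singularities and trivial monodromy around these divisors. It therefore extends without poles to a Zariski neighbourhood of the curve
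$$\{Z_j=0\text{ for }j\ne i,\quad Z_i\ne0,1\}.$$
The $p$-curvature of the extension vanishes for almost all $p$, because it does so on a dense open set. The same then holds for its restriction to the curve.

The monodromy of this restriction is the action on $M$ of a subgroup of finite index in $\mathrm{Br}_i$. So the restriction is a sum of subconnections of rank at most 2, and its monodromy is finite. Hence $\mathrm{Br}_i$ has finite image for every $i$, and Theorem 3.1 applies. ∎

## 4. The Schwarz list

In this section, we prove Theorem 1.5.

### 4.1 Monodromy in rank 1

**Lemma.** *In rank 1, $\mathcal K(\lambda,k)$ has finite monodromy if and only if $(x,\kappa)=(\lambda(\alpha^\vee),k_\alpha)$ is a Schwarz pair.*

*Proof.* The exponents at $e^\alpha=0$ show that $x$ and $\kappa$ must be rational. Assume this. Determinants then have finite order, so we may test finiteness projectively. The group $\mathrm{Br}^e$ is generated by $T$ and $Y$, with $(T^{-1}Y)^2=1$.

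If $x\pm\kappa\notin\mathbb Z$, the projective monodromy is that of an irreducible Gauss equation with exponent differences $(\frac12,\frac12-\kappa,x)$. The entries of Schwarz's list which contain $\frac12$ are $(\frac12,\frac12,y)$ with $y\in\mathbb Q\setminus\mathbb Z$, and
$$(\tfrac12,\tfrac13,\tfrac13),\quad(\tfrac12,\tfrac13,\tfrac14),\quad(\tfrac12,\tfrac13,\tfrac15),\quad(\tfrac12,\tfrac13,\tfrac25),\quad(\tfrac12,\tfrac15,\tfrac25).$$
They are taken up to order, signs and integers. They give exactly the Schwarz pairs with $d,m\ge2$.

Otherwise the monodromy is reducible, and it is finite exactly when it is a sum of two characters. By [TW, Thm 8.1], there are three possibilities.

- $\kappa\in\mathbb Z$ and $|x|\ge\max(\kappa,1-\kappa)$. The monodromy is a sum of two characters.
- $\kappa\in\frac12+\mathbb Z$ and $|x|\ge\max(\kappa,1-\kappa)$. The operator $T$ is not semisimple.
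- In all other cases, the monodromy is a covariant module, generated by an eigenvector of $T$.

A covariant module can be a sum of two characters only if $T$ is scalar, which forces $\kappa\in\frac12+\mathbb Z$. In that case $x\in\frac12+\mathbb Z$, so $Y+Y^{-1}=0$, and (2.3) shows that $T$ is indeed scalar. This gives the remaining Schwarz pairs. ∎

### 4.2 Necessity

Assume that $\mathcal K(\lambda,k)$ has finite monodromy, and fix $i$. Translate (2.1) by $\exp(-u\sum_{j\ne i}\lambda_j^\vee)$ and let $u\to+\infty$. The translates converge to
$$\nabla^{(i)}_\xi=\partial_\xi-k_{\alpha_i}\alpha_i(\xi)\frac{1-s_i}{1-e^{-\alpha_i}}+\rho_k(\xi)+\xi.$$
The convergence is uniform on paths representing the generators of $\mathrm{Br}_i$.

The monodromy of $\nabla^{(i)}$ is thus a limit of conjugates of the original representation of $\mathrm{Br}_i$. It therefore factors through the same finite quotient. This argument needs no non-resonance hypothesis.

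For $w\in W$, divide the covariant module by the $s_i$-invariant polynomials which vanish at $w\lambda$. The quotient is the rank 1 covariant module with parameter $w\lambda(\alpha_i^\vee)$. Along the coroot $\alpha_i^\vee$, the connection $\nabla^{(i)}$ induces the rank 1 KZ connection on it. By Lemma 4.1, $(w\lambda(\alpha_i^\vee),k_{\alpha_i})$ is a Schwarz pair. This proves the necessity in Theorem 1.5(1).

### 4.3 The Platonic parameters

Assume that no $k_\alpha$ is an integer and that every $(\lambda(\alpha^\vee),k_\alpha)$ is a Schwarz pair. Then each $\lambda(\alpha^\vee)$ has order $2,3,4$ or $5$ modulo $\mathbb Z$.

The sum of two adjacent simple coroots is a coroot. The orders of their values are therefore powers of the same prime, and are not both 2. Since the Dynkin diagram is connected, $\lambda$ has order $m\in\{3,4,5\}$ modulo $P$.

Move $\lambda$ into the open fundamental alcove. Then $m\lambda$ is a strictly dominant weight whose value on the highest coroot is less than $m$. So the Coxeter number is at most $m$.

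Up to $W\ltimes P$, the possible values of $m\lambda$ on the simple affine coroots are as follows.

- For $m=3$: $(1,1,1)$ in type $\mathsf A_2$.
- For $m=4$: $(2,1,1)$ in type $\mathsf A_2$, and all ones in types $\mathsf A_3$ and $\mathsf B_2$.
- For $m=5$: $(3,1,1)$ and $(1,2,2)$ in type $\mathsf A_2$, $(2,1,1,1)$ in type $\mathsf A_3$, all ones in type $\mathsf A_4$, and $(2,1,1)$ in type $\mathsf B_2$.

These are the values of $\lambda$ in the table. In each case, every $W$-orbit of coroots has a value of order $m$. If $m=5$, every orbit has both a value $\pm\frac15$ and a value $\pm\frac25$, which rules out case (4) of 1.4. So $(d,m)$ is Platonic for every orbit.

Conversely, each entry of the table gives a Schwarz pair for every root. Hence part (2) of Theorem 1.5 follows from part (1).

### 4.4 Sufficiency for non-integral multiplicities

In the cases of the table, $\lambda$ is affine $k$-regular and no $\lambda(\alpha^\vee)$ is an integer. Thus $V_\Theta$ is the space of functions on the free orbit $W\Lambda$.

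Under $\mathrm{Br}_i$, it splits into irreducible planes with weights $\{w\Lambda,s_iw\Lambda\}$. On each plane, the projective image is the rank 1 group with parameters $(w\lambda(\alpha_i^\vee),k_{\alpha_i})$, and the determinant has finite order. So $\mathrm{Br}_i$ has finite image. By Theorem 3.1, the monodromy is finite.

### 4.5 Integral multiplicities

Let $R_0=\{\alpha:k_\alpha\in\mathbb Z\}$. Let $R'=R\setminus R_0$, which is a root subsystem, and let $W'$ be its Weyl group.

**Lemma.** *Assume that for $\alpha\in R_0$, $\lambda(\alpha^\vee)$ is not an integer of absolute value less than $\max(k_\alpha,1-k_\alpha)$. Then, on $H_{\rm reg}$,*
$$C_R(\lambda,k)\cong\bigoplus_{w\in W'\backslash W}C_{R'}(w\lambda,k|_{R'}).$$

*Proof.* Let $O\subset R$ be a $W$-orbit. Opdam's shift operators give maps in both directions between $C(\lambda,k)$ and $C(\lambda,k+1_O)$. Their composites are non-zero constant multiples of
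$$\prod_{\alpha\in O,\ \alpha>0}\big(\lambda(\alpha^\vee)^2-k_\alpha^2\big)$$
[Op], [HS, Part I, Ch. 3]. By the hypothesis, we can shift $k|_{R_0}$ to $0$ through isomorphisms.

The Dunkl operators of $R$ are then those of $R'$. So $C_R(\lambda,k)$ contains each summand on the right. The stabiliser of $\lambda$ is generated by reflections in roots of $R'$, so the summands have distinct $S\mathfrak h^{W'}$-eigenvalues. Their ranks add up to $|W|$. ∎

Suppose now that every root gives a Schwarz pair. The lemma applies. If $R'$ is empty, the solutions are the $e^{w\lambda}$, and $\lambda$ is rational.

Otherwise $R'$ has rank $n$. Up to an isogeny, each summand is then an exterior tensor product over the irreducible components of $R'$. Each factor has finite monodromy by 4.1 or 4.4. This completes the proof of Theorem 1.5. ∎

## 5. Differential Galois groups

In this section, $\lambda$ is affine $k$-regular and no $k_\alpha$ is an integer. The arguments in 5.3 and 5.4 adapt the two-eigenvalue method of [FLW].

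Let $V=V_\Theta$, twisted by the character (2.2) with $a=\pi\mathrm i/2$. The generators of $\mathrm{Br}^a$ act by $g_j=\mathrm iT_j$, and
$$g_j+g_j^{-1}=2\sin\pi k_j\ne0,\qquad0\le j\le n.\tag{5.1}$$
Here $k_j$ is the multiplicity attached to $T_j$. Twisting does not change $G'$.

### 5.1 Restriction to $\mathrm{Br}^a$

Let $Z\cong P/Q$ be the subgroup of $H^\vee$ which is trivial on $Q^\vee$. The stabiliser $Z_\Theta$ of $\Theta$ has order $r$. It acts on $V$ by translations $\tau_y$, and these commute with $\mathrm{Br}^a$ by (2.4).

Let $V=\bigoplus V_\chi$ be the decomposition into eigenspaces of $Z_\Theta$. The $Y^\nu$ permute the $r$ eigenspaces transitively, so each has dimension $N$.

**Lemma.** *The $V_\chi$ are irreducible and pairwise non-isomorphic representations of $\mathrm{Br}^a$.*

*Proof.* The restriction of $V$ is semisimple by Clifford's theorem. Moreover,
$$\operatorname{End}_{\mathrm{Br}^a}(V)=\bigoplus_{z\in Z}\operatorname{Hom}_{\mathrm{Br}^e}(V,V\otimes z).$$
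Comparing central characters shows that this space has dimension at most $r$. ∎

### 5.2 Invariant bilinear forms

**Proposition.**

1. *If $S=\emptyset$, no $V_\chi$ is dual to any $V_{\chi'}$.*
2. *If $S=\{\epsilon\}$, each $V_\chi$ has an invariant non-degenerate form of symmetry $\epsilon$.*
3. *If $S=\{1,-1\}$, duality permutes the $V_\chi$ without fixed points.*

*Proof.* If $V_\chi$ is dual to $V_{\chi'}$, comparing weights on $Q^\vee$ gives $-\lambda\in W\lambda+P$. This proves (1).

If $S\neq\emptyset$, the $z\in Z$ with $z\Lambda^{-1}\in W\Lambda$ form a coset of $Z_\Theta$. For such a $z$, set
$$(\iota f)(\mu)=f(z\mu^{-1}),\qquad\beta(f,f')=\langle f,\iota f'\rangle(\Theta).$$
By 2.5, $\beta$ is a non-degenerate form on $V$. It is invariant under $Q^\vee$.

By (2.4), the adjoint of $T_i$ for the pairing (2.5) is
$$t_i-c_{\alpha_i}-c_{-\alpha_i}s_i=-\iota\,T_i^{-1}\iota.$$
So $\beta$ is invariant under $g_1,\dots,g_n$, and hence under $\mathrm{Br}^a$.

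We have $\iota\Delta=(-1)^{|R_+|}z(\rho^\vee)\Delta$ and $\tau_y\Delta=y(\rho^\vee)\Delta$. It follows that
$$\beta(f',f)=(-1)^{|R_+|}z(\rho^\vee)\,\beta(f,f'),\qquad\beta(\tau_yf,\tau_y^{-1}f')=y(\rho^\vee)\,\beta(f,f').$$
By the first identity, $S$ is the set of symmetries of these forms. By the second, $\beta$ pairs $V_\chi$ with $V_{\chi\delta}$, where $\delta(y)=y(\rho^\vee)=\pm1$. Finally, $\delta$ is trivial exactly when $S$ has one element. ∎

### 5.3 Normal subgroups

Fix $U=V_\chi$, and let $\Gamma_U\subset GL(U)$ be the group generated by the $g_j$.

**Lemma.** *No $g_j$ is scalar on $U$. Every subgroup of $GL(U)$ normalised by $\Gamma_U$ is scalar or irreducible.*

*Proof.* If $R$ is simply-laced, the $g_j$ are conjugate in $\Gamma_U$. Since $N\ge2$, none is scalar.

If $R$ is not simply-laced, then $r\le2$, so $N\ge|W|/2\ge4$. For a proper subset $J$ of the affine nodes, the group $W_J$ embeds in $W$. The $g_j$ with $j\in J$ generate a quotient of its Hecke algebra. A scalar $g_j$ would thus give $N^2\le|W|\le2N$, which is false.

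Now let $A$ be normalised by $\Gamma_U$. Its socle in $U$ is $\Gamma_U$-stable, so $A$ acts semisimply. The $g_j$ permute its isotypic components. By (5.1), each component $U'$ lies in $g_jU'+g_j^{-1}U'$, so $g_jU'=U'$. Hence there is only one component.

Write $U=U_1\otimes U_2$, where $A$ acts irreducibly on $U_1$ and trivially on $U_2$. Then $g_j=a\otimes b$, and
$$a\otimes b+a^{-1}\otimes b^{-1}=2\sin\pi k_j\cdot1\otimes1.$$
A sum of two pure tensors is pure only if they share a factor up to a scalar. So $a$ or $b$ is scalar. The nodes thus split into sets $J_1$ and $J_2$, according to the factor on which $g_j$ acts.

Suppose that both factors have dimension at least 2. By irreducibility, each $J_l$ has at least two elements. In the simply-laced case, this contradicts the conjugacy of the $g_j$.

In the other case, each $J_l$ omits at least two nodes, so $|W_{J_l}|\le|W|/2\le N$. The Hecke algebra of $W_{J_l}$ has a one-dimensional module as well as the simple module $U_l$. Hence $(\dim U_l)^2<N$. Multiplying the two inequalities gives $N^2<N^2$, which is absurd. ∎

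### 5.4 The group of one summand

**Proposition.** *If $\Gamma_U$ is infinite, the derived identity component $G'_U$ of its Zariski closure is $SL(U)$, $SO(U)$ or $Sp(U)$.*

*Proof.* The closure is reductive, and by Lemma 5.3 the centre of its identity component is scalar. If $G'_U$ were trivial, $\Gamma_U$ would be finite modulo scalars. By (5.1), the non-scalar operators $g_j$ would then have finite order, and $\Gamma_U$ would be finite. So $G'_U$ is non-trivial, and it is irreducible by Lemma 5.3. Let $\mathfrak g$ be its Lie algebra.

*Step 1. For each $j$, $g_j\in\mathbb C^\times G'_U$, and $\mathfrak g$ contains an associated semisimple element $h_j$ with exactly two eigenvalues.* Let $u^{\pm1}$ be the eigenvalues of $g_j$. By (5.1), $u^2\ne-1$.

If $u^2\ne1$, let $e$ be a spectral projection of $g_j$. The eigenvalues $1,u^2,u^{-2}$ of $\operatorname{Ad}g_j$ are distinct. So $\operatorname{ad}e$ is a polynomial in $\operatorname{Ad}g_j$, and it preserves $\mathfrak g$. By Schur's lemma, $e$ differs by a scalar from some $h_j\in\mathfrak g$. Then $g_j\in\mathbb C^\times\exp(\mathbb Ch_j)$.

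If $u=\pm1$, then $ug_j$ is unipotent and lies in $G'_U$. By 2.4, $V$ is free over $\mathbb C[g_j]$. So all Jordan blocks of $g_j$ on $U$ have size 2. Take for $h_j$ the neutral element of an $\mathfrak{sl}_2$-triple containing $\log(ug_j)$.

*Step 2. The algebra $\mathfrak g$ is simple.* By Step 1, $\Gamma_U$ normalises each simple factor of $G'_U$. Each factor is irreducible by Lemma 5.3, so there is only one.

*Step 3.* Simple irreducible Lie algebras containing a semisimple element $h$ with two eigenvalues are classified in [De, 1.3.9] and [Se, §3]. Apart from $\mathfrak{sl}(U)$, $\mathfrak{so}(U)$ and $\mathfrak{sp}(U)$, there are two families.

1. $\mathfrak g=\mathfrak{sl}(E)$ and $U=\Lambda^lE$, with $\dim E\ge5$ and $2\le l\le\dim E-2$. Every such $h$ acts on $E$ as a scalar plus an operator of rank 1.
2. $\mathfrak g=\mathfrak{so}(E)$ and $U$ is a spin or half-spin module, with $\dim E=7$ or $\dim E\ge9$. Every such $h$ has rank 2 on $E$.

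In case (1), $h_j$ cannot be a neutral element, since its spectrum on $E$ is not symmetric. In case (2), a nilpotent whose neutral element has rank 2 has rank at most 2. So each $g_j$ lifts, up to a scalar, to an element acting on $E$ as a scalar plus an operator of rank at most 1, respectively 2.

The images of these $n+1$ operators span a non-zero invariant subspace of $E$. Hence $\dim E\le n+1$, respectively $\dim E\le2n+2$. In both cases,
$$8\le N\le2^n.$$
This is impossible for $n=2$. For $n=3$, we have $N\in\{6,12,24,48\}$. For $n\ge4$, Weyl's formula for $|W|$ gives $N\ge|W|/|P/Q|\ge n!>2^n$. So neither family occurs. ∎

**Remark.** Suppose that $R$ is simply-laced and $2k\notin\mathbb Z$. Then 5.3 and 5.4 apply without change to every irreducible $\mathrm{Br}^a$-subquotient of dimension greater than $2^n$ of any trigonometric KZ connection. This includes resonant parameters.

### 5.5 Proof of Theorem 1.7

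The groups $\Gamma_{V_\chi}$ are conjugate under the lattice. If one were finite, $k$ would be rational and the whole monodromy would be finite. By Theorem 1.5, they are therefore infinite.

Suppose that $V_{\chi'}$ is isomorphic to $V_\chi\otimes\psi$ or $V_\chi^*\otimes\psi$, for a character $\psi$ of $\mathrm{Br}^a$. The operator $g_j$ has minimal polynomial $X^2-2\sin(\pi k_j)X+1$ on each of $V_{\chi'}$, $V_\chi$ and $V_\chi^*$. Its middle coefficient is non-zero, so
$$\psi=1.\tag{5.2}$$

A form preserved by $G'_{V_\chi}$ is preserved by $\mathrm{Br}^a$ up to a character. By (5.2), it is invariant. Propositions 5.2 and 5.4 now determine $G'_{V_\chi}$. It is $SO_N$ if $S=\{1\}$, $Sp_N$ if $S=\{-1\}$, and $SL_N$ otherwise.

We finish with the Goursat–Kolchin–Ribet argument. Exactly one simple ideal of $\operatorname{Lie}G'$ acts non-trivially on each $V_\chi$. Suppose that two distinct summands share this ideal. Then $r>1$, which forces $N\ne8$, so triality does not intervene. The two summands are therefore isomorphic or dual over $G'$.

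By Schur's lemma and (5.2), they are isomorphic or dual over $\mathrm{Br}^a$. By 5.1 and 5.2, this happens exactly for the dual pairs of the case $S=\{1,-1\}$. ∎

## 6. The Hall–Janko and Conway groups

In this section, we prove Theorem 1.6. We may assume that $\Lambda$ has order 5, since changing $\lambda$ by $P$ does not affect $\mathrm{Br}^a$. Change the signs of the $g_j$ so that
$$g_j^2+g_j+1=0.$$
They generate the finite group $\Gamma$.

Until 6.3, $R$ is $\mathsf A_2$, $\mathsf B_2$ or $\mathsf A_3$. Then 5 divides neither $|Z|$ nor $|W|$. So $r=1$, and $Q^\vee/5Q^\vee$ is an irreducible $W$-module. It follows that the image of $2Q^\vee$ in $PGL(V)$ is $(\mathbb Z/5)^n$. In particular, the projective image $\overline\Gamma$ has order divisible by $5^n$.

### 6.1 Type $\mathsf A_2$

By Lemma 5.3, every non-scalar normal subgroup of $\Gamma\subset SL_6(\mathbb C)$ is irreducible. Since 6 is not a prime power or a proper power, $\overline\Gamma$ is almost simple. By Lindsey's classification in degree 6 [Li], its socle is one of
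$$A_5,\ A_6,\ A_7,\ L_2(7),\ L_2(11),\ L_2(13),\ L_3(4),\ U_3(3),\ U_4(2),\ U_4(3),\ J_2.$$
Only $J_2$ has an automorphism group of order divisible by 25. It has index 2 in that group, and $\Gamma$ is generated by elements of order 3. So $\overline\Gamma=J_2$. ∎

### 6.2 Types $\mathsf B_2$ and $\mathsf A_3$

**Proposition.** *The $\mathbb Z$-span $\mathcal A$ of $\Gamma$ is $\operatorname{End}_{\mathbb Z}(L)$, for a lattice $L$ with $L\otimes\mathbb C=V$.*

*Proof.* By 4.3, there is a single $W$-orbit of regular characters of $Q^\vee$ of order 5. A Galois conjugate of $V$ satisfies the same quadratic relations and has its weights in this orbit. By 2.4, it is isomorphic to $V$. So the character of $\Gamma$ is rational, and $\mathcal A$ is an order in a central simple $\mathbb Q$-algebra of degree $|W|$.

Let $\mathcal O=\mathbb Z[e^{2\pi\mathrm i/60}]$, and let $V_{\mathcal O}$ be the specialisation of $\mathcal O[P^\vee]$ at $\Theta$. By 2.5, it is free of rank $|W|$. The algebra $\mathcal A\otimes\mathcal O$ acts faithfully on it. This algebra contains the $T_i$. It also contains every $Y^\nu$, because $Y^{5\nu}=1$ and $P^\vee=Q^\vee+5P^\vee$.

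Write $X=Y^{\alpha_i^\vee}$. Then (2.4) reads
$$T_i-t_i=t_i^{-1}(X-t_i^2)\cdot(X-1)^{-1}(s_i-1).$$
The factor $X-t_i^2$ divides $X^5-t_i^{10}=1-t_i^{10}$. The latter is a unit, since $t_i^{10}$ is a primitive sixth root of unity. So $\mathcal A\otimes\mathcal O$ contains the Demazure operators.

By 2.5, it then contains all operators $f\mapsto a\langle b,f\rangle$. These span $\operatorname{End}V_{\mathcal O}$, because the pairing is perfect. Thus $\mathcal A$ is an Azumaya algebra over $\mathbb Z$. The Brauer group of $\mathbb Z$ is trivial, and the claim follows. ∎

We identify $L$ by an argument of Thompson [Th]. Every $\Gamma$-stable lattice in $L\otimes\mathbb Q$ is a multiple of $L$. Applying this to the dual lattice shows that an invariant positive definite form can be scaled to be unimodular. The even sublattice is stable and has index at most 2, so $L$ is even.

**Type $\mathsf B_2$.** Here $L$ is the $\mathsf E_8$ lattice. The generators have order 3, so $\overline\Gamma\subset O_8^+(2)$.

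The maximal subgroups of $O_8^+(2)$ of order divisible by 25 have the form $(A_5\times A_5){:}2^2$ [At]. If $\overline\Gamma$ lay in one of them, it would lie in $A_5\times A_5$. Then $\Gamma$ would normalise a non-scalar group of order 120. Such a group cannot be irreducible in degree 8, which contradicts Lemma 5.3. Since $2.O_8^+(2)$ is perfect, it equals $\Gamma$.

**Type $\mathsf A_3$.** Here $L$ has rank 24. If it had roots, they would span a stable lattice, hence $L$ itself, and $L$ would be $\mathsf E_8^3$. Then $\Gamma$ would normalise the reducible group $W(\mathsf E_8)^3$, contrary to Lemma 5.3. So $L$ has no roots, and it is the Leech lattice [Co].

The maximal subgroups of $Co_1$ of order divisible by $5^3$ are $Co_2$, $Co_3$, $(A_5\times J_2){:}2$, and normalisers of non-trivial 5-subgroups [Wi], [At]. The preimages of the first two fix a line.

Each of the others normalises $A_5$ or a 5-group. The preimage in $Co_0$ of this subgroup is non-scalar, and cannot be irreducible in degree 24. By Lemma 5.3, $\overline\Gamma$ therefore lies in no maximal subgroup. Since $Co_0$ is perfect, $\Gamma=Co_0$. ∎

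### 6.3 Type $\mathsf A_4$

Here $r=5$, $N=24$ and $S=\{1\}$. As in 6.2, Galois conjugation permutes the five $V_\chi$.

Let $U$ be the summand containing $1\in V$. Each of the two characters of the finite Hecke algebra occurs once in $V$. They are dual to each other and $U$ is self-dual, so $U$ contains both. Galois conjugation therefore fixes $U$, and its character is rational.

The weights of $U$ restrict to regular characters of order 5 on the coroot lattice of a Levi subsystem $\mathsf A_3$. By dimension, $U$ restricts to the representation of 6.2. Hence $\Gamma_U\supset Co_0$.

The two groups have the same $\mathbb Q$-span, since both characters are rational. So $\Gamma_U$ stabilises a lattice in $L\otimes\mathbb Q$, which must be a multiple of $L$. It also preserves the form, and therefore $\Gamma_U=Co_0$. The same holds for the other summands by conjugation.

The group $Co_1$ has no outer automorphisms. If two of the five maps $\Gamma\to Co_1$ had the same kernel, the corresponding summands would differ by a character. This contradicts (5.2) and Lemma 5.1. Thus $\Gamma$ surjects onto $Co_1^5$. Since $Co_0^5$ is perfect, $\Gamma=Co_0^5$. ∎

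## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of finite groups*, Oxford, 1985.

[Be] F. Beukers, *Algebraic A-hypergeometric functions*, Invent. Math. 180 (2010).

[BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).

[Bo] J.-B. Bost, *Algebraic leaves of algebraic foliations over number fields*, Publ. Math. IHÉS 93 (2001).

[Ch] I. Cherednik, *Integration of quantum many-body problems by affine Knizhnik–Zamolodchikov equations*, Adv. Math. 106 (1994).

[Co] J. H. Conway, *A characterisation of Leech's lattice*, Invent. Math. 7 (1969).

[CHL] W. Couwenberg, G. Heckman, E. Looijenga, *On the geometry of the Calogero–Moser system*, arXiv:math/0411362.

[De] P. Deligne, *Variétés de Shimura*, Proc. Sympos. Pure Math. 33, Part 2 (1979).

[Dem] M. Demazure, *Désingularisation des variétés de Schubert généralisées*, Ann. Sci. ENS 7 (1974).

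[EG] H. Esnault, M. Groechenig, *Rigid connections and F-isocrystals*, Acta Math. 225 (2020).

[FG] M. Finkelberg, V. Ginzburg, *On mirabolic D-modules*, IMRN (2010).

[FLW] M. Freedman, M. Larsen, Z. Wang, *The two-eigenvalue problem and density of Jones representation of braid groups*, Comm. Math. Phys. 228 (2002).

[HO] G. Heckman, E. Opdam, *Root systems and hypergeometric functions I*, and G. Heckman, *II*, Compositio Math. 64 (1987).

[HS] G. Heckman, H. Schlichtkrull, *Harmonic analysis and special functions on symmetric spaces*, Academic Press, 1994.

[Kt] S. Kato, *Irreducibility of principal series representations for Hecke algebras of affine type*, J. Fac. Sci. Univ. Tokyo 28 (1981).

[K1] N. Katz, *Nilpotent connections and the monodromy theorem*, Publ. Math. IHÉS 39 (1970).

[K2] N. Katz, *Algebraic solutions of differential equations*, Invent. Math. 18 (1972).

[KRT] N. Katz, A. Rojas-León, P. H. Tiep, *A rigid local system with monodromy group the big Conway group $2.Co_1$ and two others with monodromy group the Suzuki group $6.Suz$*, Trans. AMS 373 (2020).

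[KL] D. Kazhdan, G. Lusztig, *Proof of the Deligne–Langlands conjecture for Hecke algebras*, Invent. Math. 87 (1987).

[Li] J. H. Lindsey II, *Finite linear groups of degree six*, Canad. J. Math. 23 (1971).

[Lu] G. Lusztig, *Affine Hecke algebras and their graded version*, J. AMS 2 (1989).

[Mac] I. G. Macdonald, *Affine Hecke algebras and orthogonal polynomials*, Cambridge, 2003.

[Mar] I. Marin, *L'algèbre de Lie des transpositions*, J. Algebra 310 (2007).

[Op] E. Opdam, *Some applications of hypergeometric shift operators*, Invent. Math. 98 (1989).

[Ra] A. Ram, *Affine Hecke algebras and generalized standard Young tableaux*, J. Algebra 260 (2003).

[Sch] H. A. Schwarz, *Ueber diejenigen Fälle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt*, J. Reine Angew. Math. 75 (1873).

[Se] J.-P. Serre, *Groupes algébriques associés aux modules de Hodge–Tate*, Astérisque 65 (1979).

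[St] R. Steinberg, *On a theorem of Pittie*, Topology 14 (1975).

[Th] J. G. Thompson, *Finite groups and even lattices*, J. Algebra 38 (1976).

[TW] V. Toledano Laredo, R. Walters, *On the Finkelberg–Ginzburg mirabolic monodromy conjecture*, arXiv:2212.13648.

[Wa] D. Wales, *Quasiprimitive linear groups with quadratic elements*, J. Algebra 245 (2001).

[Wi] R. A. Wilson, *The maximal subgroups of Conway's group $Co_1$*, J. Algebra 85 (1983).
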